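\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{theorem}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theorembodyfont{\rm}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][]{\medskip\noindent {\it Proof{}#1. }}{\hfill$\Box$\par\medskip}

\newcommand{\LY}{{\rm LY}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CF}{{\mathcal F}}

\begin{document}

\title{A short proof of the structure theorem\\ for densely chaotic interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ruette proved that an interval map $f$ which is densely chaotic without being
generically chaotic has nested invariant intervals, with lengths tending to $0$,
on each of which $f^2$ has a horseshoe. We give a short proof of this theorem
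that uses only compactness and the intermediate value theorem. The nested
intervals are obtained as unions of small intervals that are mapped into
themselves by some iterate of $f$. The horseshoe comes from one elementary lemma,
applied first to $f$ and then to $f^2$.
\end{abstract}

\section{Introduction}

Throughout, $I$ is a compact real interval with more than one point, and an
\emph{interval map} is a continuous map $f\colon I\to I$. All intervals are
subintervals of $I$, and open sets are open relative to $I$. We write $|J|$ for
the length of an interval $J$ and call $J$ \emph{non degenerate} if $|J|>0$. An
interval $J$ is \emph{invariant} if it is closed and non empty and
$f(J)\subset J$. The set of limit points of the trajectory $(f^n(x))_{n\geq 0}$
is denoted by $\omega(x)$.

\medskip
The notions of chaos considered here measure the size of a set of pairs that
originates in the work of Li and Yorke \cite{LY}.

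\begin{definition}
Let $f$ be an interval map. The set $\LY(f)$ of \emph{Li-Yorke pairs} consists
of the points $(x,y)\in I\times I$ for which
$$
0=\liminf_{n\to+\infty}|f^n(x)-f^n(y)|<\limsup_{n\to+\infty}|f^n(x)-f^n(y)|.
$$
The map $f$ is \emph{densely chaotic} if $\LY(f)$ is dense in $I\times I$. It is
\emph{generically chaotic} if $\LY(f)$ is residual, that is, contains a countable
intersection of dense open subsets of $I\times I$.
\end{definition}

Generic chaos was proposed by Lasota (see \cite{Pio}). Snoha introduced dense
chaos, showed that it is strictly weaker, and characterised both properties
\cite{Sno,Sno2}. Ruette \cite{Rue} then described the maps that have the weaker
property only: they have a nested sequence of invariant intervals shrinking to a
point, and $f^2$ has a horseshoe in each of them
(Theorem~\ref{theo:structure} below). From this she derived sharp bounds on the
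entropy and the periods of densely chaotic maps. These results are also presented
in her book \cite{Rue2}.

The proof in \cite{Rue} has two parts. The first one produces the intervals. It
combines a criterion of Snoha for generic chaos, a study of the connected
components of the orbit of an interval, a lemma on maps without fixed points, and
a case analysis that makes the intervals nested. The second part produces the
horseshoes, and depends on two quoted lemmas about the order of the points of a
trajectory. Du \cite[Theorem~1 and Corollary~2]{Du} later gave a direct proof that
$f^2$ has a horseshoe for every densely chaotic map $f$, which can replace the
second part. He separates the trajectories into two kinds, selects suitable points
in a finite piece of trajectory, and then examines three cases. He does not
consider the nested intervals.

\medskip
Our aim is to simplify both parts. For the intervals (Lemma~\ref{lem:nested}) we
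keep Snoha's category argument and the classical device, also used in
\cite[Lemma~2.5]{Rue}, of joining overlapping iterates of an interval. We make two
changes. First, we look for a periodic point of any period in these iterates,
rather than one of period at most $2$. Monotonicity gives such a point at once, and
there are no components to count. (Periodic points in the orbit of a subcontinuum
also play a role in the study of generic chaos on dendrites \cite{SST}.) Second, we
take the union of all the small intervals found in this way, instead of
intersecting some of them. The resulting intervals are automatically invariant,
non degenerate and nested.

For the horseshoe (Proposition~\ref{prop:horseshoe}) we use
Lemma~\ref{lem:two-steps} twice. Its application to $f^2$ is Du's argument with the
three cases merged, and the auxiliary points are chosen as in \cite{Du}. Its
application to $f$ replaces both the classification of trajectories and the
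selection of points. The lemma isolates a known argument: the same conclusion is
obtained for chain recurrent points in \cite[p.~150]{BCop} and in
\cite[Corollary~2(2)]{Du}.

\medskip
The nested intervals are built in Section~\ref{sec:preliminary}, and the proof is
completed in Section~\ref{sec:structure}. It does not rely on any result from the
papers cited above.

\section{Preliminary results}\label{sec:preliminary}

We call an interval $K$ \emph{returning} if it is closed and non degenerate and
$f^p(K)\subset K$ for some $p\geq 1$. The first lemma collects three well known
consequences of dense chaos (compare \cite[Lemma~2.1]{Rue}).

\begin{lemma}\label{lem:basic}
Let $f$ be a densely chaotic interval map and $J$ a non degenerate interval.
\begin{enumerate}
\item[\rm (i)] The lengths $|f^n(J)|$ do not tend to $0$. In particular, the image
of a returning interval is returning.
\item[\rm (ii)] There is a point $x\in J$ such that $\omega(x)$ is infinite.
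\item[\rm (iii)] Any two returning intervals meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Li-Yorke pair $(x,y)\in J\times J$ and put $d_n=|f^n(x)-f^n(y)|$.

\medskip\noindent
i) We have $|f^n(J)|\geq d_n$, and $d_n$ does not tend to $0$. In particular
$f(J)$ is not a point.

\medskip\noindent
ii) Let $0<\eps<\limsup d_n$. By uniform continuity there is $\eta\in(0,\eps)$ such
that $d_n<\eta$ implies $d_{n+1}<\eps$. Infinitely many $n$ satisfy
$d_n<\eta\leq d_{n+1}$, so $(d_n)$ has a limit point in $[\eta,\eps]$. As $\eps$ is
arbitrarily small, $(d_n)$ has infinitely many limit points. Each of them is the
distance between a point of $\omega(x)$ and a point of $\omega(y)$, so one of these
two sets is infinite.

\medskip\noindent
iii) Let $K,K'$ be returning, and choose $p\geq1$ such that $f^p$ maps each of them
into itself. Take a Li-Yorke pair in $K\times K'$ and define $d_n$ from it as
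above. Since $\liminf d_n=0$ and $f,\ldots,f^p$ are uniformly continuous, we have
$\liminf_{k\to+\infty}d_{kp}=0$. Hence the compact sets $K$ and $K'$ are at
distance $0$.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $f$ be an interval map which is densely chaotic and not generically chaotic.
There are non degenerate invariant intervals $L_\delta$, $\delta>0$, such that
$|L_\delta|\leq 2\delta$ and $L_\delta\subset L_{\delta'}$ whenever
$\delta\leq\delta'$.
\end{lemma}

\begin{proof}
Let $\CF_\delta$ be the family of all returning intervals $K$ such that
$|f^n(K)|\leq\delta$ for every $n\geq 0$, and let $L_\delta$ be the closure of their
union. By Lemma~\ref{lem:basic}(iii) the members of $\CF_\delta$ meet pairwise, so
$L_\delta$ is an interval of length at most $2\delta$. By Lemma~\ref{lem:basic}(i),
$K\in\CF_\delta$ implies $f(K)\in\CF_\delta$, so $f(L_\delta)\subset L_\delta$.
Clearly $L_\delta$ increases with $\delta$. It only remains to show that
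$\CF_\delta$ is not empty.

For $N\geq 1$, consider the open sets
\begin{eqnarray*}
A_N&=&\{(x,y)\mid \exists n\geq N,\ |f^n(x)-f^n(y)|>\delta/4\},\\
B_N&=&\{(x,y)\mid \exists n\geq N,\ |f^n(x)-f^n(y)|<1/N\}.
\end{eqnarray*}
The intersection of all these sets is contained in $\LY(f)$, which is not residual,
so one of them is not dense. Each $B_N$ contains $\LY(f)$ and is therefore dense.
Thus some $A_N$ misses a set $U\times\{y\}$, where $U$ is a non degenerate interval.
This gives
$$
|f^n(U)|\leq\delta/2\quad\mbox{for all }n\geq N.
$$

By Lemma~\ref{lem:basic}(i) the intervals $f^n(U)$, $n\geq N$, cannot be pairwise
disjoint. Say $f^m(U)$ meets $f^{m+p}(U)$, with $m\geq N$ and $p\geq 1$, and put
$U_k=f^{m+kp}(U)$. Each $U_k$ meets $U_{k+1}$, so $W=\bigcup_{k\geq 0}U_k$ is a non
degenerate interval, and $f^p(W)\subset W$.

The map $f^p$ has a fixed point $q$ in $W$. Otherwise $f^p(x)-x$ would have
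constant sign on $W$. For every $x\in W$ the sequence $(f^{kp}(x))_{k\geq 0}$ would
then be monotone, hence convergent in $I$, and $\omega(x)$ would be finite,
contrary to Lemma~\ref{lem:basic}(ii).

Choose $l$ with $q\in U_l$. Then $q\in U_k$ for all $k\geq l$, and
$K=\overline{\bigcup_{k\geq l}U_k}$ is a returning interval. For $n\geq 0$ and
$k\geq l$, the interval $f^n(U_k)$ contains $f^n(q)$ and has length at most
$\delta/2$. Hence $|f^n(K)|\leq\delta$ for all $n\geq 0$, that is,
$K\in\CF_\delta$.
\end{proof}

\section{Structure of densely chaotic maps}\label{sec:structure}

A \emph{horseshoe} for an interval map $g$ is a pair of closed non degenerate
intervals, with disjoint interiors, such that the image under $g$ of each of them
contains both.

\begin{theorem}[Ruette {\cite[Theorem~3.1]{Rue}}]\label{theo:structure}
Suppose that the interval map $f$ is densely chaotic and is not generically
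chaotic. Then $f$ has non degenerate invariant intervals
$J_0\supset J_1\supset J_2\supset\cdots$ such that $|J_n|\to 0$ and, for every
$n\geq 0$, the map $f^2|_{J_n}$ has a horseshoe.
\end{theorem}

The horseshoes are provided by the following lemma, which holds for all interval
maps.

\begin{lemma}\label{lem:two-steps}
Let $\varphi$ be an interval map and $y\in I$. Let $C$ be a connected component of
the set $\{x\in I\mid x<y\mbox{ and }\varphi(x)<y\}$ having $y$ as an endpoint. If
$\varphi(C)\not\subset C$, then there is a point $w$ such that
$$
\varphi(w)<w<y=\varphi^2(w).
$$
The same statement holds with all inequalities reversed.
\end{lemma}

\begin{proof}
Let $d=\inf C$, and take $u\in C$ with $\varphi(u)\notin C$. Since $\varphi(u)<y$,
we have $\varphi(u)\leq d$ and $C\neq[\min I,y)$. As $C$ is open in $I$, it follows
that $d\notin C$. Since $C$ is a component, this forces $\varphi(d)=y$. Now
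$\varphi(u)\leq d<\varphi(d)$, so $\varphi(w)=d$ for some $w\in(d,u]$. This point
$w$ is as required. The reversed statement follows by symmetry.
\end{proof}

\begin{proposition}[Ruette \cite{Rue}, see also Du \cite{Du}]\label{prop:horseshoe}
For every densely chaotic interval map $f$, the map $g=f^2$ has a horseshoe.
\end{proposition}

\begin{proof}
We first apply Lemma~\ref{lem:two-steps} to $f$. By Lemma~\ref{lem:basic}(ii) some
trajectory has at least three limit points, so one of its terms $y$ lies strictly
between its lower and upper limits. The trajectory of $y$ then has points on both
sides of $y$. In particular $f(y)\neq y$, and by symmetry we may assume that
$f(y)>y$. By continuity, the set $\{x\mid x>y\mbox{ and }f(x)>y\}$ has a component
with endpoint $y$. This component is not mapped into itself, since otherwise its
closure would be invariant and the trajectory of $y$ would never go below $y$. The
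reversed form of Lemma~\ref{lem:two-steps} thus gives a point $v$ such that
$$
g(v)<v<f(v).
$$

We now apply the lemma to $g$. The function $f(x)-x$ is positive at $v$ and
negative at $f(v)$, so $f$ has a fixed point $z\in(v,f(v))$. Let $c$ be the
smallest fixed point of $g$ in $[v,z]$. Then $c>v$, and $g(x)<x$ on $[v,c)$. Let $C$
be the component of $\{x\mid x<c\mbox{ and }g(x)<c\}$ that contains $[v,c)$. If
$g(C)\not\subset C$, Lemma~\ref{lem:two-steps} gives a point $w$ with
$$
g(w)<w<c=g^2(w).
$$
Since $g(c)=c$, the images of $[g(w),w]$ and of $[w,c]$ both contain $[g(w),c]$, and
these two intervals form a horseshoe.

It remains to rule out $g(C)\subset C$. Assume this inclusion, and let $a$ be the
minimum of $g$ on $\overline{C}$, so that $a\leq g(v)<v$. An endpoint of $C$ that is
not in $C$ is mapped to $c$. Hence the minimum is attained in $C$, and $a\in C$. The
compact set $g([a,v])$ lies in $C$, so it has an upper bound $b\in[v,c)$. Put
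$K=[a,b]\subset C$. Since $g(x)<x$ on $[v,b]$, we have $g(K)\subset K$, and $K$ is
returning. It lies strictly to the left of $z$. The interval $f(K)$ contains
$f(v)>z$. It does not contain $z$, for otherwise $z=f(z)\in g(K)\subset K$. So
$f(K)$ lies strictly to the right of $z$. Thus $K$ and $f(K)$ are disjoint returning
intervals, which contradicts Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[ of Theorem~\ref{theo:structure}]
Take $J_n=L_{1/(n+1)}$, where the intervals $L_\delta$ are given by
Lemma~\ref{lem:nested}. Since $J_n$ is invariant and non degenerate, $f|_{J_n}$ is a
densely chaotic interval map, and Proposition~\ref{prop:horseshoe} applies to it.
\end{proof}

The bounds on entropy and periods now follow from two classical facts, which were
not used above.

\begin{theorem}[see \cite{BCop,BGMY,LY}]\label{theo:classical}
Let $g$ be an interval map.
\begin{itemize}
\item If $g$ has a horseshoe, then $h_{top}(g)\geq\log 2$ and $g$ has a point of
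period $3$.
\item If $g$ has a point of period $3$, then it has points of all periods.
\end{itemize}
\end{theorem}

\begin{corollary}[Ruette {\cite[Corollary~3.6]{Rue}}]\label{cor:bounds}
Every densely chaotic interval map $f$ has a point of period $6$ and satisfies
$h_{top}(f)\geq\frac{\log 2}{2}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:horseshoe} and Theorem~\ref{theo:classical}, we have
$2h_{top}(f)=h_{top}(f^2)\geq\log 2$, and $f^2$ has a point of period $3$. For $f$
this point has period $6$ or $3$. In the latter case $f$ has points of all periods.
\end{proof}

In \cite{Rue} the generically chaotic case of this corollary is handled separately,
by means of Snoha's characterisation and a theorem of Block and Coven on transitive
maps. As in \cite{Du}, no such distinction is needed here. Both bounds are attained
by a square root of the tent map \cite[Example~3.7]{Rue}.

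\end{document}
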